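\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\def\Z{\mathbf{Z}} \def\Q{\mathbf{Q}} \def\C{\mathbf{C}} \def\F{\mathbf{F}}
\def\T{\mathbf{T}} \def\bP{\mathbf{P}}
\def\SL{\mathrm{SL}} \def\GL{\mathrm{GL}} \def\Rep{\mathrm{Rep}} \def\irr{\mathrm{irr}}
\def\cA{\mathcal{A}} \def\cO{\mathcal{O}} \def\cG{\mathcal{G}} \def\cQ{\mathcal{Q}}
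\def\cF{\mathcal{F}} \def\cS{\mathcal{S}}
\def\fm{\mathfrak{m}} \def\fp{\mathfrak{p}} \def\fq{\mathfrak{q}}
\def\fu{\mathfrak{u}} \def\fj{\mathfrak{j}} \def\fr{\mathfrak{r}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{The Eisenstein Ideal of a Knot and the Alexander Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a knot in $S^3$ and let $\T$ be the ring generated by the traces of the irreducible $\SL_2$-representations of its group. It is an algebra over $\Z[s]$, where $s$ is the trace of a meridian, and it contains an Eisenstein ideal $I$ that cuts out the abelian characters. We prove that $\T/I$ is the quotient of $\Z[s]$ by the Alexander polynomial, provided that the irreducible characters form at most a curve near each abelian character. This is a topological counterpart of the theorem of Mazur and Wiles. It covers all small knots and all knots whose rational Alexander module is cyclic. For small knots we also prove that $\T$ is Gorenstein and free of finite rank over $\Z[s]$. We deduce that the Alexander polynomial of a small knot divides the value at $L=1$ of its $A$-polynomial, taken with multiplicities.

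The proof uses the braid group to express the equations at an abelian character in terms of a single square matrix. This exhibits the completions of $\T$ as sections of the conormal variety of the determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the relationship between the Alexander polynomial of a knot and the irreducible two-dimensional representations of its group. By the work of Burde \cite{burde} and de Rham \cite{derham}, irreducible characters can approach an abelian character only at a root of the Alexander polynomial. We prove an exact form of this relationship. Under a hypothesis on dimension denoted $(*)$ below, the Alexander polynomial is the equation of the intersection of the irreducible and abelian loci. The result accounts for multiplicities and holds over $\Z$.

In the analogy between knots and primes \cite{morishita}, abelian characters correspond to Eisenstein series and irreducible characters to cusp forms. The trace of a meridian corresponds to the weight, and the Alexander polynomial to the $p$-adic $L$-function. Hida proved that the ordinary cuspidal Hecke algebra is finite and free over the ring of weights \cite{hida}. Mazur and Wiles \cite{mw}, building on Ribet \cite{ribet}, related its quotient by the Eisenstein ideal to the $p$-adic $L$-function, and in this way proved the main conjecture of Iwasawa theory. See \cite{emerton} for the exact statement about the quotient. We establish the counterparts of both theorems.

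In either setting the difficulty is to produce enough irreducible objects. In number theory they are supplied by modular forms. Our substitute is a structure theorem for the local equations of the representation scheme.

\subsection{The trace algebra}

Let $K\subset S^3$ be a knot with group $\Gamma$, meridian $\mu$ and longitude $\ell$. Let $\lk\colon\Gamma\to\Z$ be the abelianization, with $\lk(\mu)=1$. The Alexander module $\cA=\Gamma'/\Gamma''$ has a square presentation matrix over $\Z[t^{\pm1}]$. Its determinant is the Alexander polynomial $\Delta(t)$, which we normalize by $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$. We put
\[ \Lambda=\Z[s]\subset\Z[M^{\pm1}],\qquad s=M+M^{-1},\qquad t=M^2, \]
and define $D\in\Lambda$ by $D(s)=\Delta(M^2)$. Note that $D\equiv1\pmod{s^2-4}$.

Let $\Rep$ be the affine $\Z$-scheme of homomorphisms $\rho\colon\Gamma\to\SL_2$, and let $\Rep^{\irr}$ be the open subscheme of absolutely irreducible ones. The \emph{trace algebra} is the subring
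\[ \T\subset H^0(\Rep^{\irr},\cO) \]
generated by the functions $T_\gamma=\tr\rho(\gamma)$ for $\gamma\in\Gamma$. It is a finitely generated ring \cite{horowitz}, and a $\Lambda$-algebra via $s\mapsto T_\mu$. The variety underlying $X^{\irr}=\Spec(\T\otimes\C)$ is the closure of the irreducible characters in the usual character variety.

The \emph{Eisenstein ideal} is
\[ I=(T_\gamma-T_{\mu^{\lk(\gamma)}}\colon\gamma\in\Gamma)\subset\T. \]
Thus $\Spec(\T/I\otimes\C)$ is the scheme-theoretic intersection of $X^{\irr}$ with the line $X^{\mathrm{ab}}$ of abelian characters
\[ \chi_m(\gamma)=m^{\lk(\gamma)}+m^{-\lk(\gamma)},\qquad m\in\C^*. \]
Each $T_{\mu^k}$ is a polynomial in $s$, so $\T/I=\Lambda/J$ for an ideal $J\subset\Lambda$. The problem is to determine $J$.

\subsection{The main conjecture for knots}

Our first result is local.

\begin{theorem}\label{t:local}
Let $K$ be any knot and let $m\in\C^*$. If $\chi_m$ lies on no component of $X^{\irr}$ of dimension greater than $1$, then the length of $X^{\irr}\cap X^{\mathrm{ab}}$ at $\chi_m$ equals $\ord_{t=m^2}\Delta(t)$.
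\end{theorem}

The global and integral form is as follows.

\begin{theorem}\label{t:main}
For every knot we have $D\in J$. Suppose that
\begin{quote}
$(*)$\quad no component of $X^{\irr}$ of dimension greater than $1$ contains an abelian character.
\end{quote}
Then
\[ \T/I\cong\Lambda/(D). \]
Condition $(*)$ holds if $\cA\otimes\Q$ is a cyclic $\Q[t^{\pm1}]$-module, and it holds if $K$ is small.
\end{theorem}

A knot is \emph{small} if its exterior contains no closed essential surface. Examples are torus knots, two-bridge knots \cite{ht}, and Montesinos knots with three rational tangles \cite{oertel}. We do not know whether $(*)$ can be removed; see Remark~\ref{r:excess}.

At a simple root of $\Delta$, Heusener, Porti and Su\'arez Peir\'o proved that $X^{\irr}$ is a smooth curve transverse to $X^{\mathrm{ab}}$ \cite{hps}, following work of Frohman and Klassen on $\mathrm{SU}(2)$ \cite{fk}. Herald \cite{herald} and Heusener and Kroll \cite{hk} constructed irreducible deformations at roots where the signature function jumps. These are existence results and do not concern the multiplicity. For two-bridge knots the non-abelian characters are the zeros of a single polynomial found by Riley \cite{riley}, and our theorems can be read off from it. To our knowledge, simple roots and two-bridge knots are the cases in which the multiplicity was previously understood.

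\subsection{Small knots}

Our second main result is the counterpart of Hida's theorem.

\begin{theorem}\label{t:hida}
Let $K$ be small. Then $\T$ is a Gorenstein ring and a free $\Lambda$-module of finite rank $d$. If $\cA$ requires $r\ge1$ generators at some maximal ideal of $\Z[t^{\pm1}]$, then
\[ d\ge\binom{2r-2}{r-1}. \]
\end{theorem}

No cyclicity assumption on $\cA$ is made here. By contrast, the Gorenstein property of Hecke algebras at Eisenstein primes is tied to open conjectures on class groups \cite{wwe}. Deformation rings of knot group representations were introduced from this point of view in \cite{mttu}. Theorem~\ref{t:hida} shows that for small knots the lifting problem can always be solved.

\begin{corollary}\label{c:lift}
Let $K$ be small, let $p$ be any prime, and let $\bar\rho\colon\Gamma\to\SL_2(\overline{\F}_p)$ be irreducible. For every lift $s_0\in\overline{\Z}_p$ of $\tr\bar\rho(\mu)$, there is a lift $\rho\colon\Gamma\to\SL_2(\overline{\Z}_p)$ of $\bar\rho$ with $\tr\rho(\mu)=s_0$.
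\end{corollary}

\subsection{The $A$-polynomial}

Let $K$ be small and write $\T[M]=\T\otimes_\Lambda\Z[M^{\pm1}]$. In \S\ref{s:app} we define an element $\lambda\in\T[M]$. Its value at an irreducible $\rho$ is the eigenvalue of $\rho(\ell)$ on the $M$-eigenline of $\rho(\mu)$. By Theorem~\ref{t:hida} it has a characteristic polynomial
\[ \widehat A_K(L,M)=\det(L-\lambda\mid\T[M])\in\Z[L,M^{\pm1}], \]
monic of degree $d$ in $L$. Its zero locus is the closure of the set of eigenvalue pairs of irreducible representations. Hence $\widehat A_K$ is the $A$-polynomial of Cooper, Culler, Gillet, Long and Shalen \cite{ccgls}, with the contribution of the abelian representations omitted and each factor counted with its multiplicity. A connection between the roots of $\Delta(M^2)$ and those of the $A$-polynomial at $L=1$ is discussed in \cite[\S6]{ccgls}. We obtain a divisibility.

\begin{theorem}\label{t:apoly}
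If $K$ is small, then $\Delta(M^2)$ divides $\widehat A_K(1,M)$ in $\Z[M^{\pm1}]$.
\end{theorem}

\subsection{Summary of Proof}

We write $K$ as the closure of a braid $\beta$. As in the work of Lin \cite{lin}, representations of $\Gamma$ are the fixed points of $\beta$ on tuples of matrices with a common trace. Near a diagonal representation, such tuples have as coordinates two vectors $x$ and $y$ of off-diagonal entries. Traces are power series in the entries of the rank one matrix $u=xy^T$.

The braid preserves the product of the tuple. The eigenvalue of this product has a nondegenerate quadratic part, which is a version of Squier's form on the Burau representation \cite{squier}. Using this invariant, we show in \S\ref{s:eq} that the fixed point equations can be written as
\[ A(u)\,x=0,\qquad y^TA(u)=0, \]
with the same square matrix $A(u)$ in both. Moreover $A(0)$ presents the Alexander module.

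The irreducible characters are therefore the $u\neq0$ for which $(u,A(u))$ lies on the variety
\[ \{(u,v)\colon \operatorname{rank}u\le1,\ \ uv=vu=0,\ \ \det v=0\}. \]
This is the conormal variety of the hypersurface $\det v=0$, and in \S\ref{s:alg} we show that it is Gorenstein. Its pullback along $v=A(u)$ meets $u=0$ in the divisor of $\det A(0)$, that is, of $\Delta$. A priori the pullback could have isolated or embedded components inside $u=0$, which irreducible characters would not detect. When it has the expected dimension it is again Gorenstein, so there are no such components. This proves Theorems~\ref{t:local} and~\ref{t:main} in \S\ref{s:eis}. In \S\ref{s:small} we use Culler--Shalen theory to verify the dimension hypothesis for small knots in every characteristic, and we deduce Theorem~\ref{t:hida}.

\section{The trace algebra and its applications}

\subsection{Irreducible points}

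For $\alpha,\alpha'\in\Gamma$ write $X,Y,Z$ for the traces of $\alpha,\alpha',\alpha\alpha'$, and put
\[ \delta=\delta(\alpha,\alpha')=T_{[\alpha,\alpha']}-2=X^2+Y^2+Z^2-XYZ-4. \]
Let $\Rep_\delta\subset\Rep$ be the locus where $\delta$ is invertible. The following lemma is standard; compare \cite{nakamoto}.

\begin{lemma}\label{l:irr}
The sets $\Rep_\delta$ cover $\Rep^{\irr}$. The morphism $\Rep_\delta\to\Spec\T[1/\delta]$ is smooth and surjective of relative dimension $3$. On $\Rep_\delta$ the images of $1,\alpha,\alpha',\alpha\alpha'$ form a basis of the matrix algebra, in which every $\rho(\gamma)$ has coordinates in $\T[1/\delta]$.
\end{lemma}

\begin{proof}
By Cayley--Hamilton, the four matrices span the algebra generated by $\rho(\alpha)$ and $\rho(\alpha')$. Their Gram determinant for the trace form is $\pm\delta^2$. So they form a basis where $\delta$ is invertible. Over an algebraically closed field, $\delta=0$ if and only if $\rho(\alpha)$ and $\rho(\alpha')$ have a common eigenline.

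Suppose that every $\delta$ vanishes at $\rho$ and that some $\rho(\alpha)$ is not scalar. Then $\Gamma$ is the union of the stabilizers of the one or two eigenlines of $\rho(\alpha)$. A group is not a union of two proper subgroups, so $\rho$ is reducible. This proves the first assertion.

Let $\Phi=\Z[X,Y,Z,1/\delta]$, with $X,Y,Z$ now indeterminates, and let $P\subset\SL_2\times\SL_2$ be the locus where $\delta$ is invertible. At $(g,g')\in P$ the matrices $1,g,g'$ are independent. Hence so are the differentials of $\det g$, $\det g'$, $\tr g$, $\tr g'$ and $\tr gg'$. Thus $P\to\Spec\Phi$ is smooth of relative dimension $3$. It is surjective, as one sees by taking
\[ g=\mat{X}{-1}{1}{0},\qquad g'=\mat{0}{z}{-z^{-1}}{Y},\qquad z+z^{-1}=Z. \]

A point of $\Rep_\delta$ consists of a point of $P$ together with the coordinates of the images of a finite set of generators of $\Gamma$. These coordinates are subject to three kinds of condition: the determinants are $1$, the relations of $\Gamma$ hold, and $\alpha,\alpha'$ map to $g,g'$. All of these are equations with coefficients in $\Phi$. Therefore $\Rep_\delta=P\times_\Phi\Spec C$ for a $\Phi$-algebra $C$ generated by the coordinates. By faithful flatness $C$ is a subring of $\cO(\Rep_\delta)$. It contains all traces, and the inverse Gram matrix expresses the coordinates in terms of traces and $1/\delta$. Hence $C=\T[1/\delta]$.
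\end{proof}

By construction $\T$ embeds in a finite product of rings $\T[1/\delta]$. So each minimal prime $\fp_0$ of $\T$ omits some $\delta$. By the lemma, $\T\to\T/\fp_0$ is then the character of an absolutely irreducible representation over a finite extension of the fraction field of $\T/\fp_0$.

We will twice use the following fact \cite[7.1.7]{ega}. If a Noetherian local domain is not a field, then every finitely generated extension of its fraction field has a discrete valuation ring that dominates it.

\subsection{Reducible points}

Every $\delta$ lies in $I$. There is a converse at the level of prime ideals.

\begin{lemma}\label{l:red}
If a prime $\fp\subset\T$ contains every $\delta$, then $I\subset\fp$ and $s^2-4\notin\fp$. In particular $s^2-4$ is a unit in $\T/I$.
\end{lemma}

\begin{proof}
Choose a minimal prime $\fp_0\subset\fp$ and an associated irreducible $\rho\colon\Gamma\to\SL_2(F)$. Let $V\subset F$ be a discrete valuation ring dominating $(\T/\fp_0)_\fp$. The traces of $\rho$ lie in $V$, so in a basis as in Lemma~\ref{l:irr} the coordinates of the $\rho(\gamma)$ lie in $\delta^{-2}V$. Hence $\rho$ preserves a lattice. Its reduction becomes reducible over an algebraic closure of the residue field. The two diagonal characters factor through $\lk$, so $I\subset\fp$.

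Suppose that $s\equiv\pm2\pmod\fp$. After twisting by $(\pm1)^{\lk}$ and changing basis, the reduction of $\rho$ is upper triangular unipotent. Then $\rho(\Gamma)\subset1+\fr$, where $\fr$ is the set of matrices over $V$ with strictly upper triangular reduction. We have $[1+\fr,1+\fr^k]\subset1+\fr^{k+1}$ and $\bigcap\fr^k=0$. Since $\Gamma/\Gamma'$ is cyclic, $[\Gamma,\Gamma']=\Gamma'$. Therefore $\rho(\Gamma')=1$, contrary to irreducibility.
\end{proof}

\subsection{Lifting and the $A$-polynomial}\label{s:app}

Here we deduce the two applications from Theorems~\ref{t:main} and~\ref{t:hida}. The knot is assumed small.

\begin{proof}[Proof of Corollary~\ref{c:lift}]
Regard $\overline{\Z}_p$ as a $\Lambda$-algebra via $s\mapsto s_0$. The ring $\T\otimes_\Lambda\overline{\Z}_p$ is finite and free over $\overline{\Z}_p$. By going down, the character of $\bar\rho$ lifts to a homomorphism from this ring to $\overline{\Z}_p$. The smoothness in Lemma~\ref{l:irr} and Hensel's lemma now give a lift of $\bar\rho$ with that character.
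\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:apoly}]
We first construct $\lambda$. We claim that there is a unique $\lambda\in\T[M]$ with
\begin{equation}\label{e:lambda}
(M-M^{-1})\lambda=T_{\mu\ell}-M^{-1}T_\ell.
\end{equation}
Uniqueness follows from freeness, and existence may be checked locally. There is nothing to prove where $s^2-4=(M-M^{-1})^2$ is invertible. By Lemma~\ref{l:red} we may therefore invert some $\delta$.

On $\Rep_\delta$ the matrix $\rho(\mu)$ is nowhere scalar, because the conjugates of $\mu$ generate $\Gamma$. Since $\ell$ commutes with $\mu$, we have $\rho(\ell)=c_0+c_1\rho(\mu)$. The coordinate vectors of $1$ and $\rho(\mu)$ span a direct summand of $\T[1/\delta]^4$, so $c_0,c_1\in\T[1/\delta]$. Taking traces shows that $\lambda=c_0+c_1M$ satisfies (\ref{e:lambda}). This proves the claim and identifies $\lambda$ with the eigenvalue described in the introduction.

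By Theorem~\ref{t:main} we have $\T[M]/I\T[M]=\Z[M^{\pm1}]/(\Delta(M^2))$. In this ring the right side of (\ref{e:lambda}) equals $M-M^{-1}$, which is a unit. Hence $\lambda\equiv1\pmod I$. The determinant $\widehat A_K(1,M)$ annihilates $\T[M]/(1-\lambda)$, so it annihilates the quotient $\Z[M^{\pm1}]/(\Delta(M^2))$.
\end{proof}

\begin{example}
The trefoil group is $\langle\mu,\nu\mid\mu\nu\mu=\nu\mu\nu\rangle$. For $g,h\in\SL_2$ of equal trace we have $ghg-hgh=(\tr gh-1)(g-h)$. So $T_{\mu\nu}=1$ on $\Rep^{\irr}$, and $\T=\Lambda$. The Eisenstein ideal is generated by $T_{\mu^2}-T_{\mu\nu}=s^2-3=M^2-1+M^{-2}$. With a suitable orientation $\widehat A_K=L+M^6$, and $\widehat A_K(1,M)=M^2(1+M^2)\Delta(M^2)$.
\end{example}

\section{Algebraic preliminaries}\label{s:alg}

Let $O$ be a regular local ring and let $r\ge1$. Let $u=(u_{ij})$ and $v=(v_{ij})$ be $r\times r$ matrices of indeterminates, and put $B=O[u,v]$.

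\begin{prop}\label{p:conormal}
There is a quotient $U$ of $B$ by a homogeneous ideal with the following properties.
\begin{enumerate}
\item $U$ is Gorenstein, of pure codimension $r^2$ in $B$.
\item After any $u_{ij}$ is inverted, the kernel of $B\to U$ is generated by the $2\times2$ minors of $u$ and the entries of $uv$ and $vu$.
\item $U/(u_{ij}\colon i,j)=O[v]/(\det v)$.
\end{enumerate}
\end{prop}

That conormal varieties of determinantal varieties are Cohen--Macaulay is due to Strickland \cite{strickland}; see also \cite{mt}. We give a direct proof of what we need, by the method of Kempf \cite{kempf}.

Let $\bP=\bP^{r-1}_O$, with tautological sequence $0\to\cO(-1)\to\cO^r\to\cQ\to0$. A \emph{linear resolution} of a vector bundle $\cF$ on $\bP$ is a finite resolution $\cF_\bullet\to\cF$ in which $\cF_i$ is a sum of copies of $\cO(-i)$.

\begin{lemma}\label{l:linear}
If $\cF$ has a linear resolution and $k\ge0$, then $\cF(k)$ has no higher cohomology, and $H^0(\cF_0(k))\to H^0(\cF(k))$ is surjective. The bundles $\bigwedge^b\cQ\otimes\Sym^e(\cQ^r)$ have linear resolutions.
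\end{lemma}

\begin{proof}
The first statement follows by dimension shifting, since $H^j(\bP,\cO(k-i))=0$ for $j\ge\max(i,1)$. The bundles $\bigwedge^b\cQ$ and $\Sym^e(\cQ^r)$ have Koszul resolutions whose $i$th terms are respectively
\[ {\textstyle\bigwedge^{b-i}}(\cO^r)\otimes\cO(-i),\qquad {\textstyle\bigwedge^i}(\cO(-1)^r)\otimes\Sym^{e-i}(\cO^{r^2}). \]
Their tensor product is a linear resolution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:conormal}]
Let $W'\subset\bP\times_O\Spec B$ be the locus where $u$ takes values in $\cO(-1)$ and $v$ vanishes on $\cO(-1)$. It is the total space of the bundle $\Hom(\cO^r,\cO(-1))\oplus\Hom(\cQ,\cO^r)$ over $\bP$. In other words, it is the relative spectrum of
\[ \cS=\bigoplus_{k,e\ge0}\Sym^k(\cO(1)^r)\otimes\Sym^e(\cQ^r). \]
On $W'$ the product $uv$ is a map $\cQ\to\cO(-1)$, hence a section of the bundle $\cQ^\vee(-1)$ of rank $r-1$. Let $W$ be its zero scheme, and define $U=H^0(W,\cO_W)$.

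In each fibre of $W'\to\bP$, the part of $W$ with $u\neq0$ has codimension $r-1$, and the part with $u=0$ has codimension $r$. So $W$ is a flat local complete intersection over $O$ of relative dimension $r^2$. Its structure sheaf is resolved by a Koszul complex with terms $(\bigwedge^b\cQ)(b)\otimes\cS$.

By Lemma~\ref{l:linear} these terms have no higher cohomology. Hence $H^i(W,\cO_W)=0$ for $i>0$, and $H^0(\bP,\cS)\to U$ is surjective. The sections of $\Sym^k(\cO(1)^r)$ are spanned by the monomials of degree $k$ in the $u_{ij}$. The surjectivity statement of the lemma, applied to $\Sym^e(\cQ^r)$, then shows that $B\to H^0(\bP,\cS)$ is surjective. Thus $U$ is a graded quotient of $B$.

Since $\det\cQ=\cO(1)$, adjunction gives
\[ \omega_{W/O}=\cO(-r)\otimes\det(\cO(1)^r\oplus\cQ^r)\otimes\det(\cQ^\vee(-1))=\cO(-r+2r-r)=\cO_W. \]
We apply Grothendieck duality to the projective morphism $W\to\Spec B$, whose relative dualizing complex is therefore $\cO_W[-r^2]$. It yields
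\[ \Ext^i_B(U,B)=0\quad(i\neq r^2),\qquad\Ext^{r^2}_B(U,B)\cong U. \]
As $B$ is regular, this proves (1).

Where $u_{ij}$ is invertible, the first condition defining $W'$ says that the $2\times2$ minors of $u$ vanish and that the point of $\bP$ is the line spanned by the $j$th column of $u$. The second condition then says $vu=0$. This proves (2).

Finally, $\det v=0$ on $W$. Conversely, suppose that $f\in O[v]$ lies in the ideal of $U$ generated by the $u_{ij}$. Then $f$ vanishes on $W\cap\{u=0\}$, and so on every singular matrix over an algebraic closure of the fraction field of $O$. Hence $\det v$ divides $f$. This proves (3).
\end{proof}

\section{Equations at an abelian character}\label{s:eq}

In this section $K$ is arbitrary. Fix a prime of $\Z[M^{\pm1}]$ not containing $M^2-1$. Let $(O,\fm)$ be the completed local ring at this prime, let $k$ be its residue field, and let $\fq=\fm\cap\Lambda$. The ring $O$ is regular. The map $\Lambda_\fq\to O$ is faithfully flat and $\fq O=\fm$, because $\Z[M^{\pm1}]$ is \'etale over $\Lambda$ away from $M^2=1$.

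Write $K$ as the closure of a braid $\beta$ on $N=n+1$ strands. Artin's presentation of the knot group is
\[ \Gamma=\langle\mu_1,\dotsc,\mu_N\mid\beta(\mu_i)=\mu_i\rangle. \]
Here the $\mu_i$ are meridians, and $\beta$ acts on the free group by an automorphism fixing $\sigma=\mu_1\cdots\mu_N$. After stabilizing $\beta$ once if necessary, we may assume that $M^{2N}-1\in O^*$.

\subsection{Completing the trace algebra}

Let $E$ be the $O$-algebra that classifies representations
\[ \rho(\gamma)=\mat{a(\gamma)}{b(\gamma)}{c(\gamma)}{d(\gamma)}\in\SL_2 \]
such that $\tr\rho(\mu)=M+M^{-1}$ and $\rho(\sigma)=\diag(\tau,\tau^{-1})$ with $\tau^2-1$ invertible. We grade $E$ by placing $a,d$ in degree $0$, $c$ in degree $1$, and $b$ in degree $-1$. Let $\fu\subset E_0$ be the ideal generated by the products $b(\gamma)c(\gamma')$. The only $\sigma$-stable lines are the two axes, so the irreducible locus in $\Spec E$ is the complement of $V(\fu E)$. As in Wiles's theory of pseudorepresentations \cite{wiles}, we have
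\begin{equation}\label{e:pseudo}
\begin{gathered}
a(\gamma)=\frac{T_{\sigma\gamma}-\tau^{-1}T_\gamma}{\tau-\tau^{-1}},\qquad d(\gamma)=T_\gamma-a(\gamma),\\
b(\gamma)c(\gamma')=a(\gamma\gamma')-a(\gamma)a(\gamma').
\end{gathered}
\end{equation}
Hence $E_0$ is generated over $O$ by the traces, $\tau$, and $(\tau^2-1)^{-1}$.

Let $R$ be the completion of $E_0$ at the maximal ideal given by the representation $\diag(M^{\lk},M^{-\lk})$ over $k$. Define
\[ \widehat\T=R/(\fu\text{-power torsion}). \]

\begin{lemma}\label{l:complete}
The ring $\widehat\T$ is a flat $\T$-algebra with $I\widehat\T=\fu\widehat\T$ and $\widehat\T/I\widehat\T=O/JO$. If $J\not\subset\fq$, then $\widehat\T=0$. If $J\subset\fq$, then $\fp=(I,\fq)$ is a prime of $\T$, and it generates the maximal ideal of $\widehat\T$. In that case $\T_\fp$ and $\widehat\T$ have the same dimension, and one is Gorenstein if and only if the other is.
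\end{lemma}

\begin{proof}
Consider the flat $\T$-algebra
\[ \T'=(\T\otimes_\Lambda O)[\tau,(\tau^2-1)^{-1}]/(\tau^2-T_\sigma\tau+1). \]
By flatness it embeds in the ring of functions on $\Rep^{\irr}\times_\T\Spec\T'$. Locally on this scheme, the universal representation can be conjugated so that $\rho(\sigma)=\diag(\tau,\tau^{-1})$. The elements of $\T'$ are invariant under conjugation. Therefore $\T'$ also embeds in the ring of functions on $\Spec E\setminus V(\fu E)$, and by (\ref{e:pseudo}) its image is the image of $E_0$. Thus $\T'=E_0/(\fu\text{-power torsion})$, and $\widehat\T=\T'\otimes_{E_0}R$ is flat over $\T$.

In $R/\fu$ the function $a$ is a character, and $a(\mu)=M$ by Hensel's lemma. So $T_\gamma=M^{\lk(\gamma)}+M^{-\lk(\gamma)}$ there. Conversely, these equalities force $\tau=M^N$ in any quotient of $R$, and then $\fu=0$ by (\ref{e:pseudo}). Hence $I\widehat\T=\fu\widehat\T$. The ring $\T'/I\T'$ is the product of two copies of $O/JO$, on which $\tau=M^N$ and $\tau=M^{-N}$ respectively. Completion selects the first. The remaining statements follow from Nakayama's lemma and flatness.
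\end{proof}

\subsection{The action of the braid}

Call a $\Z$-graded $O$-algebra $C$ \emph{admissible} if $C_0$ is a complete Noetherian local ring with residue field $k$ whose maximal ideal contains $C_1C_{-1}$. Morphisms are graded, and local in degree $0$. Let $x$ and $y$ be column vectors of $n$ indeterminates, of degrees $1$ and $-1$ respectively, and put $u=xy^T$. The degree zero part of $O[x,y]$ is $O[u]/(2\times2\text{ minors})$. Define
\[ S_n=O[[u]]/(2\times2\text{ minors}),\qquad\cG_n=S_n\otimes_{O[x,y]_0}O[x,y]. \]
Then $\cG_n$ is admissible, Noetherian, and flat over $O[x,y]$. A morphism $\cG_n\to C$ is a choice of $x\in C_1^n$ and $y\in C_{-1}^n$. We write $\fu$ also for the ideal of $S_n$ generated by the $u_{ij}$.

By a \emph{tuple} over $C$ we mean a sequence $g_1,\dotsc,g_N\in\SL_2(C)$ with diagonal product, of the form
\[ g_i=\mat{M+z_i}{y_i}{x_i}{M^{-1}-z_i}, \]
where $x_i\in C_1$, $y_i\in C_{-1}$, and $z_i$ lies in the maximal ideal of $C_0$. We write $g_1\cdots g_N=\diag(\tau,\tau^{-1})$.

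\begin{lemma}\label{l:squier}
The functor of tuples is represented by $\cG_n$, via the $x_i,y_i$ with $i\le n$. For the universal tuple we have $\tau-M^N=y^THx$ with $H\in\GL_n(S_n)$.
\end{lemma}

\begin{proof}
Put $\kappa=M-M^{-1}\in O^*$. The condition $\det g_i=1$ reads $z_i^2+\kappa z_i+x_iy_i=0$, which determines $z_i$ by Hensel's lemma. Let $a$ and $d$ be the diagonal entries of $g_1\cdots g_n$. We must have $g_N=(g_1\cdots g_n)^{-1}\diag(\tau,\tau^{-1})$. This matrix has the required form exactly when
\begin{equation}\label{e:tau}
d\tau+a\tau^{-1}=M+M^{-1}
\end{equation}
and $\tau$ reduces to $M^{n+1}$. The residual roots $M^{n\pm1}$ of (\ref{e:tau}) are distinct, so there is exactly one such $\tau$. This proves the first assertion.

Modulo $\fu$ we have $\tau=M^N$. Modulo $\fu^2$ we have $z_i\equiv-\kappa^{-1}x_iy_i$, and multiplying out gives
\begin{align*}
M^{-n}a&\equiv1-M^{-1}\kappa^{-1}\sum_iy_ix_i+\sum_{i<j}M^{2(i-j)}y_ix_j,\\
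M^{n}d&\equiv1+M\kappa^{-1}\sum_iy_ix_i+\sum_{i>j}M^{2(i-j)}y_ix_j.
\end{align*}
Substituting in (\ref{e:tau}), we find
\[ \tau-M^N\equiv-\frac{M^N}{\kappa}\sum_{i,j}M^{2(i-j)}h_{ij}\,y_ix_j,\qquad
h_{ij}=\begin{cases}M+M^{-1}&i=j,\\M&i>j,\\M^{-1}&i<j.\end{cases} \]
An $n\times n$ matrix with constant entries $e_0,e_+,e_-$ on, above and below the diagonal has determinant $(e_+(e_0-e_-)^n-e_-(e_0-e_+)^n)/(e_+-e_-)$. Hence $\det(h_{ij})=(M^N-M^{-N})/\kappa$, which is a unit.
\end{proof}

The standard generators of the braid group act by
\[ (g_i,g_{i+1})\mapsto(g_ig_{i+1}g_i^{-1},g_i). \]
They carry tuples to tuples, since the upper left entry is multiplicative modulo $C_1C_{-1}$, and they preserve the product. So $\beta$ induces an automorphism $\beta^*$ of $\cG_n$ that fixes $\tau$. Let $\fj$ be the ideal generated by all $\beta^*f-f$ with $f\in\cG_n$. The tuples fixed by $\beta$ are exactly the representations of $\Gamma$ classified by the admissible algebra $E\otimes_{E_0}R$. Therefore
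\begin{equation}\label{e:fixed}
E\otimes_{E_0}R=\cG_n/\fj,
\end{equation}
and the two ideals denoted $\fu$ have the same image in $R$.

\subsection{A single matrix}

Let $r=\dim_k(\cA\otimes_{\Z[t^{\pm1}]}k)$.

\begin{theorem}\label{t:matrix}
There is an $r\times r$ matrix $A$ with entries in the maximal ideal of $S_r$, and an isomorphism of $O$-algebras
\[ R\cong S_r/(\text{entries of }Au\text{ and }uA) \]
respecting $\fu$. The reduction $A(0)$ of $A$ modulo $\fu$ has cokernel $\cA\otimes_{\Z[t^{\pm1}]}O$. In particular $\det A(0)$ generates $DO$.
\end{theorem}

\begin{proof}
We first find such a matrix of size $n$. Put $\xi=Hx$, so that $y^T\xi$ is fixed by $\beta^*$. The $y_i$ minimally generate the degree $-1$ part of $\cG_n$ over $S_n$, and so do the $\beta^*y_i$. Hence $\beta^*y=Qy$ with $Q\in\GL_n(S_n)$. Put
\[ f=\beta^*\xi-\xi,\qquad A_0=(Q-1)^T. \]

The entries of $f$ and of $y^TA_0$ generate $\fj$. Indeed, modulo these entries $\beta^*$ agrees with the identity on $\xi$ and $y$. The products $\xi_iy_j$ generate the ideal $\fu$, so they topologically generate the $O$-algebra $S_n$. Thus the two maps agree on $S_n$, and hence on $\cG_n=S_n[\xi,y]$.

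The invariance of $y^T\xi$ says that $y^TQ^T(\xi+f)=y^T\xi$. Equivalently,
\[ y^Tw=0,\qquad\text{where }w=Q^Tf+A_0\xi. \]
The Koszul complex of $y_1,\dotsc,y_n$ over $\cG_n$ is exact in positive degrees, by flatness. So $w=Zy$ for an alternating matrix $Z$, whose entries we may take to be of degree $2$. Write $Z=\sum_j\xi_jZ_j$, where each $Z_j$ is alternating with entries of degree $1$. Let $A_1$ be the matrix whose $j$th column is $Z_jy$. It has entries in $S_n$, and
\[ A_1\xi=w,\qquad y^TA_1=0. \]
Now define $A=(A_0-A_1)H$. Then $Ax=-Q^Tf$ and $y^TA=y^TA_0H$. Since $Q$ and $H$ are invertible, we obtain
\begin{equation}\label{e:j}
\fj=(\text{entries of }Ax\text{ and }y^TA).
\end{equation}

Next we identify $\coker A(0)$. Let $Y$ be a finitely generated $O$-module, and let $C=O\oplus Y$ with $Y$ in degree $-1$. By (\ref{e:j}), the morphisms $\cG_n/\fj\to C$ are the elements of $\Hom_O(\coker A(0),Y)$. By (\ref{e:fixed}), they are also the upper triangular representations with diagonal $(M^{\lk},M^{-\lk})$, with $b$ valued in $Y$, and with $b(\sigma)=0$. Let $\Gamma$ act on $Y$ by $M^{2\lk}$. Then $b\mapsto M^{\lk}b$ identifies these representations with the $1$-cocycles that vanish at $\sigma$. Since $M^{2N}-1$ is a unit, each cohomology class contains exactly one such cocycle. Since $M^2-1$ is a unit, inflation-restriction gives
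\[ H^1(\Gamma,Y)=\Hom_{\Z[t^{\pm1}]}(\cA,Y). \]
These identifications are functorial in $Y$, so $\coker A(0)\cong\cA\otimes O$.

It remains to reduce the size of $A$. We have just shown that $A$ has corank $r$ over $k$. Choose $P_1,P_2\in\GL_n(S_n)$ such that $P_1^TAP_2$ is block diagonal, with an $r\times r$ block that vanishes over $k$ followed by an identity block. The endomorphism $x\mapsto P_2^{-1}x$, $y\mapsto P_1^{-1}y$ of $\cG_n$ is surjective, by the argument used above for $\xi$ and $y$. As $\cG_n$ is Noetherian, it is an automorphism. In the new coordinates, (\ref{e:j}) sets $x_i=y_i=0$ for $i>r$, and leaves equations of the same shape in $\cG_r$. Taking degree zero parts in (\ref{e:fixed}) completes the proof.
\end{proof}

\section{Calculation of the Eisenstein ideal}\label{s:eis}

We keep the notation of \S\ref{s:eq}. The zero ring has dimension $-\infty$.

\begin{theorem}\label{t:key}
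We have $D\in JO$. Suppose that $\dim\widehat\T\le\dim O$, which is automatic if $r\le1$. Then $JO=DO$. If moreover $r\ge1$, then $\widehat\T$ is a Gorenstein local ring of dimension $\dim O$.
\end{theorem}

\begin{proof}
If $r=0$, then $R=O$ and $\widehat\T=0$, and both $JO$ and $DO$ are the unit ideal. Assume that $r\ge1$.

Lift the matrix $A$ of Theorem~\ref{t:matrix} to $O[[u]]$. Let $\widehat U$ be the completion at $(\fm,u,v)$ of the ring $U$ of Proposition~\ref{p:conormal}. It is a Gorenstein local ring of dimension $\dim O+r^2$. Define
\begin{equation}\label{e:ua}
U_A=\widehat U/(v_{ij}-A_{ij}(u)\colon1\le i,j\le r).
\end{equation}
Both $U_A$ and $R$ are quotients of $O[[u]]$. By Proposition~\ref{p:conormal}(2) and Theorem~\ref{t:matrix}, they agree after any $u_{ij}$ is inverted. Hence
\begin{equation}\label{e:torsion}
\widehat\T=U_A/(\fu\text{-power torsion}).
\end{equation}
By Proposition~\ref{p:conormal}(3),
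\begin{equation}\label{e:mod}
U_A/\fu U_A=O/(\det A(0))=O/DO.
\end{equation}
By Lemma~\ref{l:complete}, $O/JO$ is a quotient of this ring. So $D\in JO$.

If $r=1$, then $U_A=O[[u]]/(A)$ with $A\neq0$, so $\dim\widehat\T\le\dim O$.

Now suppose that $\dim\widehat\T\le\dim O$. The space $\Spec U_A$ is the union of $\Spec\widehat\T$ and $\Spec O/DO$, and the latter has dimension $\dim O-1$. Hence $\dim U_A\le\dim O$. It follows that the $r^2$ elements in (\ref{e:ua}) form a regular sequence in $\widehat U$. Thus $U_A$ is Gorenstein of dimension $\dim O$. Every associated prime of $U_A$ therefore has coheight $\dim O$, and by (\ref{e:mod}) none of them contains $\fu$. So $U_A$ has no $\fu$-power torsion, and (\ref{e:torsion}) gives
\begin{equation}\label{e:equal}
\widehat\T=U_A.
\end{equation}
Reducing modulo $\fu$ yields $O/JO=O/DO$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:local} and~\ref{t:main}]
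If a prime $\fq\subset\Lambda$ contains $s^2-4$, then $J_\fq=\Lambda_\fq$ by Lemma~\ref{l:red}. At every other prime, $D\in J_\fq$ by Theorem~\ref{t:key} and faithful flatness. Hence $D\in J$.

In Theorem~\ref{t:local}, both numbers are therefore zero unless $\Delta(m^2)=0$. Assume that $\Delta(m^2)=0$, so that $m^2\neq1$. Let $\fq$ be the kernel of the map $\Lambda\to\C$ with $s\mapsto m+m^{-1}$. It has height one, and its residue field is a number field. By Lemma~\ref{l:complete}, the hypothesis of Theorem~\ref{t:local} says that $\dim\widehat\T\le1$. Theorem~\ref{t:key} then gives
\begin{equation}\label{e:jq}
J_\fq=D\Lambda_\fq.
\end{equation}
The maps $M\mapsto M+M^{-1}$ and $M\mapsto M^2$ are both \'etale at $m$. So the order of $D$ at $m+m^{-1}$ is the order of $\Delta$ at $m^2$, and Theorem~\ref{t:local} follows.

Since $D(2)=1$, no rational prime divides $D$. Every height one prime containing $D$ is therefore of the kind just considered. Under $(*)$, equation (\ref{e:jq}) holds at all of them. As $\Lambda$ is a unique factorization domain, $D$ divides every element of $J$. Hence $J=(D)$.

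If $\cA\otimes\Q$ is cyclic, then $r\le1$ at each of these primes, and $(*)$ follows from Theorem~\ref{t:key}. For small knots $(*)$ follows from Lemma~\ref{l:finite} below.
\end{proof}

\begin{remark}\label{r:excess}
The shape of the equations in Theorem~\ref{t:matrix} does not by itself suffice to remove $(*)$. Let $O$ be a discrete valuation ring with uniformizer $\varpi$, and take $A=(\varpi+\tr u)\cdot1$ with $r\ge2$. The quotient of $S_r/(Au,uA)$ by its $\fu$-power torsion is $S_r/(\varpi+\tr u)$. Modulo $\fu$ this is $O/\varpi$, whereas $\det A(0)=\varpi^r$. We do not know whether such behavior occurs for a knot.
\end{remark}

\section{The case of a small knot}\label{s:small}

From now on $K$ is small. We begin with a familiar consequence of Culler--Shalen theory.

\begin{lemma}\label{l:finite}
The ring $\T$ is a finite $\Lambda$-module.
\end{lemma}

\begin{proof}
Otherwise some $T_\gamma$ is not integral over $\Lambda$ modulo some minimal prime $\fp_0$. Let $\rho\colon\Gamma\to\SL_2(F)$ be an associated representation, and let $\Lambda_0$ be the image of $\Lambda$ in $F$. Then $T_\gamma^{-1}$ is not a unit in $\Lambda_0[T_\gamma^{-1}]$. So $F$ has a discrete valuation ring that contains $T_\mu$ but not $T_\gamma$.

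In the action of $\Gamma$ on the corresponding Bruhat--Tits tree, $\mu$ fixes a vertex and $\Gamma$ does not. Such an action yields an essential surface in the exterior of $K$ that is either closed or has meridional boundary; see \cite{cs} and \cite[\S1.3]{cgls}. By \cite[Theorem 2.0.3]{cgls}, if the meridian of a knot in $S^3$ is a boundary slope, then its exterior contains a closed essential surface. In both cases $K$ is not small, a contradiction.
\end{proof}

\begin{lemma}\label{l:lci}
Each ring $\T[1/\delta]$ is Gorenstein and flat over $\Lambda$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the $\Lambda$-scheme of absolutely irreducible sequences $(g_1,\dotsc,g_N)$ of non-scalar matrices in $\SL_2$ with trace $s$. It is smooth over $\Lambda$ of relative dimension $2N$. The relative tangent vectors at $g_i$ are the commutators of $g_i$ with arbitrary matrices.

We claim that the product map $\mathcal Y\to\SL_{2,\Lambda}$ is smooth. Put
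\[ g_i'=(g_1\cdots g_{i-1})g_i(g_1\cdots g_{i-1})^{-1}. \]
After translation, the image of the differential is $\sum_i(1-\mathrm{Ad}\,g_i')\mathfrak{gl}_2$. Its orthogonal complement for the trace form on $\mathfrak{gl}_2$ is the common centralizer of the $g_i'$. These matrices generate the same group as the $g_i$, so the centralizer consists of the scalars. The image is therefore $\mathfrak{sl}_2$, in every characteristic. This proves the claim.

The braid $\beta$ acts on $\mathcal Y$ over $\SL_{2,\Lambda}$, and its fixed scheme is $\Rep^{\irr}$. The diagonal of a smooth morphism of relative dimension $2N-3$ is locally cut out by $2N-3$ equations. Hence so is $\Rep^{\irr}\subset\mathcal Y$. By Lemmas~\ref{l:irr} and~\ref{l:finite}, the fibres of $\Rep^{\irr}$ over $\Spec\Lambda$ have dimension $3$. So $\Rep^{\irr}$ is a flat local complete intersection over $\Lambda$, and in particular it is Gorenstein. Flatness and the Gorenstein property descend along the faithfully flat map $\Rep_\delta\to\Spec\T[1/\delta]$.
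\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hida}]
Let $\fp$ be a prime of $\T$ and let $\fq=\fp\cap\Lambda$. We show that $\T_\fp$ is Gorenstein and flat over $\Lambda$. If $\fp$ omits some $\delta$, this is Lemma~\ref{l:lci}. Otherwise $\fp=(I,\fq)$ and $s^2-4\notin\fq$, by Lemma~\ref{l:red}. Choose $O$ above $\fq$. Lemmas~\ref{l:finite} and~\ref{l:complete} give $\dim\widehat\T\le\dim O$. By Theorem~\ref{t:key}, $\T_\fp$ is Gorenstein of the same dimension as the regular ring $\Lambda_\fq$. Its closed fibre is Artinian, so it is flat over $\Lambda_\fq$ by \cite[Theorem 23.1]{matsumura}.

Thus $\T$ is Gorenstein and is a finite projective $\Lambda$-module. It is free by Seshadri's theorem that finite projective $\Z[s]$-modules are free \cite{seshadri}.

For the lower bound, take a maximal ideal of $\Z[t^{\pm1}]$ at which $\cA$ requires $r\ge1$ generators. It contains $\Delta$, so it does not contain $t-1$. Choose $O$ above it. By Lemma~\ref{l:complete} and (\ref{e:equal}), the rank $d$ is at least the length of $U_A/\fm U_A$. This length is finite, so a regular system of parameters of $O$, together with the $r^2$ elements in (\ref{e:ua}), is a system of parameters of $\widehat U$.

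Hence the graded ring $U\otimes_Ok$ is Cohen--Macaulay of dimension $r^2$. The length of its quotient by a system of parameters at the origin is at least its multiplicity, which is the degree of the projective scheme that it defines. By Proposition~\ref{p:conormal}(2), the intersection of this scheme with the linear space $v=0$ is the Segre variety $\bP^{r-1}\times\bP^{r-1}$, of degree $\binom{2r-2}{r-1}$. The degree of a component of a linear section of an equidimensional projective scheme is at most the degree of the scheme \cite[Example 12.3.1]{fulton}. Therefore $d\ge\binom{2r-2}{r-1}$.
\end{proof}

\end{document}
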